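\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The geophysical boundary layer problem]{Sharp well-posedness and blowup for the geophysical boundary layer problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the geophysical boundary layer problem is locally well-posed for data that are of Gevrey class $2$ in the tangential variable and only square integrable, with the weight $e^{\rho\sqrt y}$, in the normal variable. Both exponents are sharp. Uniqueness fails among solutions decaying like $e^{-y^\kappa}$ with $\kappa<1/2$, and Lipschitz dependence fails at the Munk layer in every Gevrey class above $2$. We then remove both sign conditions from the blowup theorem of X.~Wang and Y.-G.~Wang. When these sign conditions hold and the outer flow is steady, we show that their size condition can be dropped if and only if the outer strain rate is less than a critical number $a_*\in[\frac12,\frac32]$.
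\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb X$ be $\mathbb R$ or $\mathbb T=\mathbb R/2\pi\mathbb Z$. We study, in $\{t>0,\ x\in\mathbb X,\ y>0\}$, the problem
\begin{equation}\label{GP}
\begin{cases}
u_t+uu_x+vu_y+\int_{+\infty}^y(u-U)\,dy'-u_{yy}=U_t+UU_x,\\
u_x+v_y=0,\qquad u|_{t=0}=u_0,\\
(u,v)|_{y=0}=(0,0),\qquad \lim_{y\to+\infty}u=U(t,x).
\end{cases}
\end{equation}
It models the current along a western coast in the beta plane approximation, when inertia, friction and the Coriolis force are comparable in the boundary layer \cite{Ped,WW}. The integral comes from the Coriolis force. Without it, \eqref{GP} is the Prandtl system.

For the Prandtl system, well-posedness in the Gevrey class $2$ without structural assumptions is due to Dietert and G\'erard-Varet \cite{DG}. See Li, Masmoudi and Yang \cite{LMY} for three dimensions and \cite{WZ} for compressible layers. The index $2$ corresponds to the instability found by G\'erard-Varet and Dormy \cite{GD} and studied further in \cite{GN,DK1,DK2}. Blowup on a symmetry axis was proved in \cite{EE,KVW} and described in \cite{CGIM}.

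For \eqref{GP}, monotone solutions and back flow were studied in \cite{GWW}, and steady problems in \cite{IR,Chen,DP}. For general data, the best results that we know are those of X.~Wang and Y.-G.~Wang \cite{WW}. They proved local well-posedness for data that are analytic in $x$ and have Gaussian decay in $y$. They also proved blowup on a stagnation plane $\{x=0\}$ under three conditions: $U_x(t,0)\ge0$, $u_{0x}(0,y)\le U_x(0,0)$, and, unless $U\equiv0$, largeness of a weighted integral of $U_x(0,0)-u_{0x}(0,y)$.

Our purpose is to find the optimal exponents in the first result, and to decide which of the three conditions are needed in the second. We write
\[
\lr s=1+|s|,\qquad If(y)=\int_0^yf,\qquad Kf(y)=\int_y^\infty f,
\]
and, with $D=-i\p_x$, we use the norms
\[
\|h\|_{\cG^s_\sigma}=\|\lr D^se^{\sigma\lr D^{1/2}}h\|_{L^2(\mathbb X)},\qquad
\|f\|_{X^p_\sigma}=\|e^{\sigma\lr y^{1/2}}f\|_{L^p_y(\cG^0_\sigma)} .
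\]
Following Kukavica and Vicol \cite{KV}, we remove the linear growth of $v$ by stretching the normal variable. Let
\begin{equation}\label{stretch}
J_t+UJ_x=U_xJ,\quad J|_{t=0}=1,\qquad z=Jy,\qquad u=U+w(t,x,z).
\end{equation}
Put $\ell=J_x/J$, $V[w]=-I(w_x-\ell w)$ and $B(w,f)=wf_x+V[w]f_z$. By the chain rule, \eqref{GP} becomes
\begin{equation}\label{weq}
\begin{cases}
\cF(w):=w_t-J^2w_{zz}+Uw_x+U_xw-J^{-1}Kw+B(w,w)=0,\\
w|_{z=0}=-U,\qquad w|_{t=0}=w_0:=u_0-U(0,\cdot).
\end{cases}
\end{equation}

\begin{theorem}\label{wp}
Let $\rho,R,T_0>0$, and assume that
\[
\|U\|_{W^{1,\infty}(0,T_0;\cG^0_{8\rho})}+\|w_0\|_{X^2_{8\rho}}\le R.
\]
There is $T=T(\rho,R,T_0)>0$ such that \eqref{weq} has a solution with
\begin{equation}\label{class}
w\in C([0,T];X^2_\rho),\qquad \sup_{0<t\le T}t^{\frac14+\frac j2}\|\p_z^jw(t)\|_{X^\infty_\rho}<\infty\quad(j=0,1,2).
\end{equation}
It is the only solution satisfying \eqref{class} with some positive radius in place of $\rho$. If $\tilde w_0$ is another such datum, with the same $U$, then
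\[
\sup_{t\le T}\|w(t)-\tilde w(t)\|_{X^2_\rho}\le C(\rho,R)\|w_0-\tilde w_0\|_{X^2_{8\rho}}.
\]
\end{theorem}

No normal derivative of $u_0$ and no compatibility condition is required, so all the data of \cite[Theorem 1.1]{WW} are covered. Neither square root in the definition of $X^2_\sigma$ can be replaced by a smaller power.

\begin{theorem}\label{sharp}
Let $\mathbb X=\mathbb T$ and $U\equiv0$.

{\rm(i)} For every $0<\kappa<1/2$, problem \eqref{GP} with $u_0=0$ has a smooth solution that does not vanish identically on any interval $[0,T]$. This solution and all its derivatives are $O(e^{-y^\kappa})$, locally uniformly in $t\ge0$.

{\rm(ii)} Let $\bar u=e^{-y/2}\sin(\sqrt3y/2)$ be the Munk layer, a steady solution of \eqref{GP}. For all large $k$, the linearization at $\bar u$ has a solution $e^{p_kt+ikx}\phi_k(y)\ne0$ with $\re p_k\ge c\sqrt k$, where $c>0$. Moreover, there is $T>0$ such that, for all $t\in(0,T]$, $s>2$ and $m\in\mathbb N$, there are data $u_0^k\to\bar u$ in $X^2_1$ whose solutions satisfy
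\[
\frac{\|u^k(t)-\bar u\|_{L^2}}{\sum_{j\le m}\|e^{y/4}e^{\lr D^{1/s}}\p_y^j(u_0^k-\bar u)\|_{L^2}}\longrightarrow\infty .
\]
\end{theorem}

For the blowup problem, let $U\in C^2$ and assume that $\{x=0\}$ is a stagnation plane:
\begin{equation}\label{stag}
U(t,0)=0,\qquad u_0(0,y)=0.
\end{equation}
Set
\[
a(t)=U_x(t,0),\qquad q(t,y)=a(t)-u_x(t,0,y),\qquad q_0=q(0,\cdot).
\]
We call a solution \emph{regular} on $[0,T]$ if the following hold for $x$ near $0$:
\begin{itemize}
\item $u,u_x,u_{xx}$ are continuous up to $t=0$ and $y=0$;
\item the derivatives $\p_t,\p_y,\p_y^2$ of $u$ and $u_x$ are continuous for $t,y>0$;
\item $|u-U|+|u_x-U_x|\le Ce^{-c\sqrt y}$ for some $C,c>0$.
\end{itemize}
We say that \emph{blowup occurs by the time} $T_b<\infty$ if there is a function $\beta(t)$, tending to $+\infty$ as $t\uparrow T_b$, such that every solution regular on $[0,T]$ has $T<T_b$ and $\sup_yq(t,y)\ge\beta(t)$ on $[0,T]$.

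\begin{theorem}\label{blow}
There is a number $a_*\in[\frac12,\frac32]$ such that the following hold under \eqref{stag}.

{\rm(i) (No sign conditions.)} Given $T,N,\sigma>0$, there is $M$ such that blowup occurs by a time $T_b\le T$ whenever $|a|\le N$ on $[0,T]$, $q_0\ge-Ne^{-\sigma\sqrt y}$, and
\[
\int_0^\infty y(1+y^2)^{-3/2}q_0(y)\,dy\ge M.
\]

{\rm(ii) (No size condition.)} Let $a(t)\ge0$ and $q_0\ge0$, not both identically zero, and let $a(t)\to a_\infty<a_*$ as $t\to\infty$. Then blowup occurs by a finite time $T_b$. If $a_\infty>0$, then $T_b$ is independent of $u_0$.

{\rm(iii) (Sharpness.)} For every constant $a\ge a_*$, problem \eqref{GP} with $U=ax$ has a steady regular solution $u=x(a-Q_a(y))$ with $Q_a>0$ and $Q_a'\le0$. For any outer flow with $a(t)\equiv a$, every regular solution with $0\le q_0\le Q_a$ satisfies $0\le u_x(t,0,y)\le a$. For $a=a_*$ one can choose $Q_a$ with zero wall shear, $Q_a'(0)=0$.
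\end{theorem}

\begin{remark}
(1) The weight in (i) is comparable to the explicit example in the appendix of \cite{WW}. Part (ii) applies to all attached monotone data, although the pressure gradient is favorable when $a$ is a positive constant.

(2) Suppose that, in Theorem \ref{wp}, $U$ is $C^2$ in time, $u_0(x,0)=0$, and $w_0\in X^\infty_{8\rho}$ is continuous in $y$. Then the solution is regular. This follows from the bound $w-w^0=O(t^{1/8})$ in Section 2.2 and interior parabolic regularity.

(3) When $U_x\not\equiv0$, the Gevrey regularity in \eqref{class} is measured at fixed $z$, as the analyticity is in \cite{KV}. As in \cite{WW}, Theorem \ref{blow} does not exclude an earlier loss of regularity of another kind. We do not know whether $\limsup a(t)<a_*$ suffices in (ii).
\end{remark}

Theorems \ref{wp} and \ref{sharp} are proved in Section 2. We use a linear form of the cancellation of \cite{DG,LMY} inside a Newton iteration, with time weights that allow rough data. Theorem \ref{blow} is proved in Section 3 with Lyapunov functionals of the type used in \cite{KVW,WW}. The additional tools there are a Hamilton--Jacobi inequality for $K^2q$ and travelling subsolutions that lift the layer off the wall. Their profiles are constructed in the Appendix.

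\section{Local well-posedness}

In this section $T\le\min(1,T_0)$. Constants may depend on $\rho$, $R$ and the number $R_1$ below, but not on $T$.

\begin{lemma}
For $0<\sigma\le8\rho$ and real $g,h$,
\begin{align}
\|gh\|_{\cG^s_\sigma}&\le C_s\|g\|_{\cG_\sigma^{\max(s,2)}}\|h\|_{\cG^s_\sigma}\qquad(s\ge0),\label{prod}\\
|(gh_x,h)_{\cG^s_\sigma}|&\le C\|g\|_{\cG^3_\sigma}\|h\|^2_{\cG_\sigma^{s+1/4}}\qquad(s=0,\tfrac12),\label{comm}\\
\|\lr z^{-1/4}Kf\|_{X^2_\sigma}&\le2\sigma^{-1}\|\lr z^{1/4}f\|_{X^2_\sigma}.\label{hardy}
\end{align}
\end{lemma}

\begin{proof}
Since $\lr\xi^{1/2}$ is subadditive, \eqref{prod} follows from the Sobolev product estimate. Let $m(\xi)=\lr\xi^se^{\sigma\lr\xi^{1/2}}$ and $\eta=\xi-\xi'$. Then $m(\xi)\le m(\eta)m(\xi')$ and $|\log m(\xi)-\log m(\xi')|\le C|\eta|\lr{\xi'}^{-1/2}$. Hence
\[
|m(\xi)-m(\xi')|\,|\xi'|\le C\lr\eta^{5/4}m(\eta)\,\lr\xi^{1/4}\lr{\xi'}^{1/4}m(\xi').
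\]
Young's inequality now bounds the contribution of $[m(D),g]\p_x$ to \eqref{comm}. The remaining term is integrated by parts. For \eqref{hardy}, use $\sigma\lr z^{-1/2}e^{2\sigma\lr z^{1/2}}=\p_ze^{2\sigma\lr z^{1/2}}$, integrate by parts, and apply the Cauchy--Schwarz inequality.
\end{proof}

The function $\theta=\log J$ solves $\theta_t+U\theta_x=U_x$. By \eqref{comm}, an energy estimate with radius $7\rho-Ct$ gives $\|\theta(t)\|_{\cG^0_{6\rho}}\le Ct$ for small $t$. Thus
\begin{equation}\label{J}
\|J^{-1}-1\|_{\cG^4_{5\rho}}+\|J^2-1\|_{\cG^4_{5\rho}}+\|\ell\|_{\cG^4_{5\rho}}\le Ct .
\end{equation}
We always take $T$ so small that the right side is less than a small absolute constant.

By a \emph{radius} we now mean a nonincreasing function $\sigma(t)$ with values in $[\rho,5\rho]$. Put $H=\p_t-J^2\p_z^2$ and
\begin{align*}
|f|_p&=\|\lr z^4e^{\sigma(t)\lr z^{1/2}}f(t)\|_{L^p_z(\cG^4_{\sigma(t)})}\qquad(p=2,\infty),\\
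\|g\|_\cR&=\operatorname*{ess\,sup}_{t\le T}\big(t^{7/8}|g|_\infty+t^{11/8}|g_z|_\infty\big),\\
\|f\|_\cS&=\|Hf\|_\cR+\sum_{i\le1}\sup_{t\le T}\Big(|\p_x^if|_2+\sum_{j\le2}t^{\frac14+\frac j2}|\p_x^i\p_z^jf|_\infty\Big).
\end{align*}
We write $X\preceq Y$ if $X$, computed with any radius $\sigma-\delta$, is at most $C\delta^{-N_0}$ times $Y$ computed with the radius $\sigma$. Here $N_0$ is an absolute constant that may change from line to line. For example, $|f_x|_p+|Kf|_p\preceq|f|_p$ and $|f|_2\preceq|f|_\infty$. Also $V[w]$ is bounded in $L^\infty_z(\cG^4_\sigma)$ by $C(|w|_2+|w_x|_2)$. Therefore
\begin{equation}\label{B}
t^{3/4}|B(w,f)|_\infty+t^{5/4}|\p_zB(w,f)|_\infty\le C\|w\|_\cS\|f\|_\cS .
\end{equation}

\subsection{A priori estimates}

Let $S(t,s)$ be the solution operator of $Hf=0$, $f|_{z=0}=0$, and let $\Gamma F(t)=\int_0^tS(t,s)F(s)\,ds$.

\begin{lemma}
For $j\le2$ and $p'\le p$ in $\{2,\infty\}$,
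\begin{align}
|\p_z^jS(t,s)h|_p&\le C(t-s)^{-\frac j2-\frac12(\frac1{p'}-\frac1p)}|h|_{p'},\label{heat1}\\
|\p_z^j\Gamma F|_\infty&\le Ct^{\frac18-\frac j2}\|F\|_\cR.\label{heat2}
\end{align}
In particular, $\|\Gamma F\|_\cS\preceq\|F\|_\cR$.
\end{lemma}

\begin{proof}
The operator $S(t,s)$ convolves the odd extension of $h$ with
\[
k(z)=(4\pi\tau)^{-1/2}e^{-z^2/4\tau},\qquad \tau=\int_s^tJ^2(t',x)\,dt'=(t-s)(1+\zeta).
\]
By \eqref{J}, $\zeta$ is small in the Banach algebra obtained by adjoining the constants to $\cG^4_\sigma$. Expand $k$ in powers of $\zeta$ and use Cauchy's estimates on $|\zeta|=1/2$, where $\re(1+\zeta)^{-1}\ge2/3$. In the norm of this algebra we obtain
\[
\|\p_z^jk\|\le C(t-s)^{-\frac{j+1}2}e^{-\frac{z^2}{8(t-s)}},\qquad
\|k_z\|\le C|z|(t-s)^{-\frac32}e^{-\frac{z^2}{8(t-s)}} .
\]
The weight in $z$ has a bounded logarithmic derivative, so \eqref{heat1} follows from Young's inequality. This gives \eqref{heat2} for $j\le1$, and for the part $s<t/2$ of the integral when $j=2$. For $s>t/2$ we use
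\[
\p_z^2S(t,s)F=\int_0^\infty\big(k_z(z-z')+k_z(z+z')\big)F_z(z')\,dz'+2k_z(z)F|_{z=0}.
\]
The first term is bounded by $C(t-s)^{-1/2}t^{-11/8}\|F\|_\cR$. For the second, $\int_{t/2}^t\|k_z(z)\|\,ds$ times the weight is bounded uniformly in $z$.
\end{proof}

Fix a real function $w$ with $\|w\|_\cS\le R_1$, not necessarily a solution. Write
\[
u=U+w,\qquad V=V[w],\qquad \omega=w_z,\qquad P=H+u\p_x+V\p_z.
\]
The linearization of $\cF$ at $w$ is
\[
L_wf=Pf+u_xf+V[f]\,\omega-J^{-1}Kf.
\]
In $L^\infty_z(\cG^4_\sigma)$ we have $V=O(1)$ and $u,u_x,V_z=O(t^{-1/4})$. Since $P\omega=\p_zHw+u\omega_x+V\omega_z$, we also have
\begin{equation}\label{coef}
|\omega|_\infty+|\omega_x|_\infty\le Ct^{-3/4},\qquad|\omega_z|_\infty\le Ct^{-5/4},\qquad|P\omega|_\infty\le Ct^{-11/8}.
\end{equation}

The term $V[f]\omega$ loses one tangential derivative. To cancel it as in \cite{LMY}, we write
\begin{equation}\label{ansatz}
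f=\lambda+\omega A,\qquad A=I\alpha,
\end{equation}
and require $PA=-V[f]$. Then $P(\omega A)=-\omega V[f]+AP\omega-2J^2\omega_z\alpha$. When $PA=-V[f]$ is differentiated in $z$, the term $\omega A_x$ appears on both sides and cancels. So $L_wf=g$, $f|_{z=0}=0$ becomes
\begin{equation}\label{sys}
\begin{cases}
P\lambda=g+2J^2\omega_z\alpha-AP\omega-u_xf+J^{-1}Kf,&\lambda|_{z=0}=0,\\
P\alpha=\lambda_x+\omega_xA-V_z\alpha-\ell f,&\alpha_z|_{z=0}=0.
\end{cases}
\end{equation}
Conversely, integrating the second equation from $0$ to $z$ gives $PA=-V[f]$. Hence every solution of \eqref{sys} gives a solution \eqref{ansatz} of $L_wf=g$. For solutions that are locally $L^2_tH^1_z$ and smooth in $x$, these product rules follow by mollification, because $\omega_z$ and $P\omega$ are bounded away from $t=0$.

Define
\[
\|\lambda\|_s=\|\lr D^s\lambda\|_{X^2_{\sigma(t)}},\qquad[\alpha]_s=\|\lr z^{-1}\alpha\|_{L^2_z(\cG^s_{\sigma(t)})}.
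\]

\begin{lemma}\label{energy}
There is $\mu=\mu(\rho,R,R_1)$ with the following property. Let $0<t_0<t_1\le T$, and let $\sigma$ be $C^1$ with $-\sigma'\ge\frac\mu4t^{-3/4}$ on $[t_0,t_1]$. Let $(\lambda,\alpha)$ solve \eqref{sys} with $\alpha(t_0)=0$. Suppose that $\|\lambda\|_0+[\alpha]_0\in L^\infty_t$ and $\|\lambda_z\|_0+[\alpha_z]_0\in L^2_t$ for a radius $\sigma+\delta$, $\delta>0$. Then
\begin{equation}\label{apriori}
\sup_{[t_0,t_1]}\|f\|_0+\big\|\,\|f_z\|_0\big\|_{L^{3/2}(t_0,t_1)}\le C\Big(\|f(t_0)\|_{1/2}+\int_{t_0}^{t_1}\|g\|_{1/2}\,dt\Big),
\end{equation}
with $C$ independent of $t_0$ and $\delta$.
\end{lemma}

\begin{proof}
Set
\[
\cE=\|\lambda\|_{1/2}^2+t^{-3/2}[\alpha]_0^2,\qquad
\cD=\|\lambda\|_{3/4}^2+\|\lr z^{1/4}\lambda\|_{1/2}^2+t^{-3/2}[\alpha]_{1/4}^2\ge\cE .
\]
We pair \eqref{sys} with $(\lambda,\alpha)$ in the inner product of $\cE$. The larger radius justifies this. On the left side we use \eqref{comm} for $u\p_x$, \eqref{prod} for $V\p_z$, and \eqref{J} and integration by parts for $J^2\p_z^2$. The derivative of $t^{-3/2}$ has a favorable sign. So the left side is at least
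\[
\tfrac12\cE'+|\sigma'|\cD+\tfrac12\big(\|\lambda_z\|_{1/2}^2+t^{-3/2}[\alpha_z]_0^2\big)-Ct^{-1/4}\cD .
\]
Next, $\|A(z)\|_{\cG^s_\sigma}\le\lr z^{3/2}[\alpha]_s$. By \eqref{coef} and the factor $\lr z^4$ in $|\cdot|_\infty$,
\[
\|2J^2\omega_z\alpha-AP\omega-u_x\omega A+J^{-1}K(\omega A)\|_{1/4}\le Ct^{-11/8}[\alpha]_{1/4}.
\]
These terms are paired with $\|\lambda\|_{3/4}$ and contribute at most $Ct^{-5/8}\cD$. The terms $u_x\lambda$ and $J^{-1}K\lambda$ contribute at most $Ct^{-1/4}\cD$, by \eqref{hardy}. In the second equation, $\lambda_x$ contributes at most
\[
t^{-3/2}\|\lambda\|_{3/4}[\alpha]_{1/4}\le t^{-3/4}\cD.
\]
The other terms contribute at most $Ct^{-3/2}(\|\lambda\|_0+t^{-3/4}[\alpha]_0)[\alpha]_0\le Ct^{-3/4}\cE$. For large $\mu$ we conclude that
\begin{equation}\label{E}
\cE'+\|\lambda_z\|_{1/2}^2+t^{-3/2}[\alpha_z]_0^2\le2\|g\|_{1/2}\,\cE^{1/2}.
\end{equation}
Finally, \eqref{ansatz} and \eqref{coef} give $\|f\|_0\le C\cE^{1/2}$ and $\|f_z\|_0\le\|\lambda_z\|_0+Ct^{-1/2}\cE^{1/2}$.
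\end{proof}

\subsection{Existence of a solution}

\begin{lemma}\label{inverse}
Let $\sigma'=-\frac\mu4t^{-3/4}$, $\|w\|_\cS\le R_1$, and let $T$ be small in terms of $\rho,R,R_1$. For every $g$ with $\|g\|_\cR<\infty$, the equation $L_wf=g$ has a solution $f=\Gamma(Hf)$ with $\|f\|_\cS\preceq\|g\|_\cR$.
\end{lemma}

\begin{proof}
Consider \eqref{sys} on $[t_0,T]$ with zero data, and add $-\ve\p_x^2$ to $P$ on the left sides. After conjugation by the weights in $\cE$, this is a parabolic problem given by a bounded quasi-coercive form. The form domain is $H^1\times H^1$, with the further conditions that the first component vanishes at $z=0$ and lies in $L^2(\lr z^{1/2}dxdz)$. Lions' theorem \cite[Chapter 3]{LM} gives a solution, and it satisfies \eqref{E} uniformly in $\ve$.

Let $\ve\to0$, define $f$ by \eqref{ansatz}, extend it by zero to $t<t_0$, and let $t_0\to0$. A weak limit solves $L_wf=g$ with zero initial and boundary values, and
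\[
\sup_t|f|_2+\int_0^T|f_z|_2\,dt\preceq\|g\|_\cR .
\]
Thus $F=Hf$ has $|F|_2\in L^1_t$ for every smaller radius, and $f=\Gamma F$ by uniqueness for the heat equation. The equation reads
\begin{equation}\label{volt}
F+V\p_z\Gamma F=\tilde g:=g-uf_x-u_xf-V[f]\omega+J^{-1}Kf .
\end{equation}
By \eqref{heat1} and \eqref{heat2}, the operator $V\p_z\Gamma$ has norm at most $CT^{1/2}\le1/2$ for each of the three norms
\[
\int_0^T|F|_2\,dt,\qquad \operatorname*{ess\,sup}_tt^{7/8}|F|_2,\qquad\|F\|_\cR.
\]
So $F$ is given by the Neumann series, and each of these norms of $F$ is at most twice that of $\tilde g$.

The bound on $|f|_2$ gives $t^{7/8}|\tilde g|_2\preceq\|g\|_\cR$. The same then holds for $F$, and \eqref{heat1} yields
\[
t^{1/8}|f|_\infty+t^{5/8}|f_z|_\infty\preceq\|g\|_\cR.
\]
Inserting this in \eqref{volt}, we get $t^{3/4}|\tilde g-g|_\infty+t^{5/4}|\p_z(\tilde g-g)|_\infty\preceq\|g\|_\cR$. Hence $\|F\|_\cR\preceq\|g\|_\cR$, and the lemma follows from \eqref{heat2}.
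\end{proof}

We now apply Newton's method, starting from
\[
w^0=-Ue^{-z}+S(t,0)\big(w_0+U(0,\cdot)e^{-z}\big).
\]
This function has the initial and boundary values in \eqref{weq}, and $Hw^0=(J^2U-U_t)e^{-z}$. By \eqref{heat1} and \eqref{B}, for the constant radius $4\rho$,
\[
\|w^0\|_\cS\le C_0(\rho,R),\qquad\|\cF(w^0)\|_\cR\le CT^{1/8}.
\]
Take $R_1=C_0+2$, then $\mu$ from Lemma \ref{energy}, and then $T$ with $\mu T^{1/4}\le\rho$. Let
\[
\sigma_n(t)=3\rho+2^{-n}\rho-\mu t^{1/4}.
\]
Suppose that $\|w^n\|_\cS\le R_1$ for the radius $\sigma_n$, and let $\ve_n=\|\cF(w^n)\|_\cR$ for this radius. Solve $L_{w^n}f^n=-\cF(w^n)$ by Lemma \ref{inverse}, and put $w^{n+1}=w^n+f^n$. Since $\cF$ is quadratic, $\cF(w^{n+1})=B(f^n,f^n)$. Hence, for the radius $\sigma_{n+1}$ and some $C_1\ge1$,
\[
\|f^n\|_\cS\le C_1^{n+1}\ve_n,\qquad\ve_{n+1}\le C_1^{n+1}\ve_n^2.
\]
It follows that $C_1^{n+2}\ve_n\le(C_1^2\ve_0)^{2^n}$. For small $T$ we get $\sum_n\|f^n\|_\cS\le1$, which closes the induction.

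The limit $w$ solves \eqref{weq}, and $\|w\|_\cS\le R_1-1$ for the radius $3\rho-\mu t^{1/4}$. Moreover $w-w^0=\Gamma F$ with $\|F\|_\cR\le1$, so $|w-w^0|_\infty\le Ct^{1/8}$ and $w$ is continuous in time with values in $L^2$. By interpolation it is continuous for every smaller radius. This proves \eqref{class}.

\subsection{Uniqueness of the solution}

Let $\sigma$ be as in Lemma \ref{energy}. Let $w,\tilde w$ have the same boundary values, and $\cS$-norms at most $R_1$ for the radius $\sigma+\rho$. We claim that, on $[t_0,t_1]$,
\begin{equation}\label{stab}
\|(w-\tilde w)(t)\|_0\le C\Big(\|(w-\tilde w)(t_0)\|_{1/2}+\int_{t_0}^{t_1}\|\cF(w)-\cF(\tilde w)\|_{1/2}\,dt\Big).
\end{equation}
Indeed, $f=w-\tilde w$ satisfies exactly $L_{(w+\tilde w)/2}f=\cF(w)-\cF(\tilde w)$. Let $P$ and $\omega$ correspond to $(w+\tilde w)/2$, and solve
\[
PA=-V[f],\qquad A|_{z=0}=0,\qquad A(t_0)=0 .
\]
The regularization and the energy estimate used above give a solution with $[A]_0\in L^\infty_t$ and $[A_z]_0\in L^2_t$, for the radius $\sigma+\rho$. Then $[HA]_0\in L^2_t$ for the radius $\sigma+\rho/2$. Maximal $L^2$ regularity for the heat equation, with $(J^2-1)\p_z^2$ as a small perturbation, gives $[A_z]_0\in L^\infty_t$ and $[A_{zz}]_0\in L^2_t$. So $\alpha=A_z$ and $\lambda=f-\omega A$ solve \eqref{sys} and satisfy the hypotheses of Lemma \ref{energy}. This proves \eqref{stab}.

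Taking $\sigma=2\rho-\mu t^{1/4}$ and $t_0\to0$ gives the Lipschitz estimate in Theorem \ref{wp}.

Now let two solutions with the same data satisfy \eqref{class} with a radius $\rho'\le\rho$. By the equation, their $\cS$-norms are finite for every smaller radius. We apply \eqref{stab} with $\rho'/8$ in place of $\rho$, and with the corresponding $R_1$ and $\mu$. This is possible on every interval on which $\mu(t_1^{1/4}-t_0^{1/4})\le\rho'/8$. Finitely many such intervals cover $(0,T]$, so the solutions coincide. Theorem \ref{wp} is proved. \qed

\subsection{Optimality of the exponents}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(i)}]
The construction is in the spirit of Tychonoff's example for the heat equation. A function $u(t,y)$ solves the equation if $u_t=u_{yy}+Ku$. The function $e^{pt-ky}$ with $\re k>0$ does so if $k^3-pk+1=0$. For $\re p\ge\gamma_0$ with $\gamma_0$ large, this cubic has holomorphic roots
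\[
k_1=p^{-1}+O(|p|^{-4}),\qquad k_2=\sqrt p+O(|p|^{-1}),
\]
and both satisfy $\re k_j\ge\re p/(2|p|^2)$. Fix $2\kappa<\theta<1$ and set
\[
u(t,y)=\frac1{2\pi i}\int_{\re p=\gamma}e^{pt-p^\theta}\big(e^{-k_1y}-e^{-k_2y}\big)\,dp .
\]
Since $\re p^\theta\ge c|p|^\theta$, this is a smooth real solution. It is independent of $\gamma\ge\gamma_0$ and vanishes at $y=0$. Letting $\gamma\to\infty$ shows that $u=0$ for $t\le0$. The Laplace transform of $u_y(t,0)$ is $e^{-p^\theta}(k_2-k_1)$, which does not decay exponentially as $p\to+\infty$. So $u$ does not vanish identically on any $[0,T]$.

For $t\le T$ and large $y$, choose $\gamma=\ve y^{\theta/2}$. If $|p|^2\le y/(4T)$, then $y\re k_j\ge2T\gamma$. Otherwise $\frac c2|p|^\theta\ge2T\gamma$, provided $\ve=\ve(T)$ is small. So the integrand is at most $2e^{-T\gamma}e^{-c|p|^\theta/2}$, and $|u|\le Ce^{-\ve Ty^{\theta/2}}$. Derivatives only add powers of $|p|$ to the integrand.
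\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(ii)}]
The mechanism is that of \cite{GD}. Its relation to the harmonic oscillator was noted in \cite{DK1}. Here the background is an exact steady solution, and we obtain true eigenvalues from \eqref{sys}.

We have $\bar u'''=\bar u$ and $\bar u''+\bar u'+\bar u=0$. The maximum $m_0>0$ of $\bar u$ is attained only at $y_0=2\pi/(3\sqrt3)$, and $\bar u''(y_0)=-m_0$. For $w=\bar u$ we have $J=1$, $P\omega=-\bar u$ and $K(\bar u'A)=-\bar uA-K(\bar u\alpha)$. We seek solutions of \eqref{sys} with $g=0$ that are proportional to $e^{pt+ikx}$, where
\[
p=-ikm_0+\sqrt k\,\zeta,\qquad\alpha=\sqrt k\,\beta.
\]
The system becomes $(\mathcal T_k+\zeta)\Phi=0$, where $\Phi=(\lambda,\beta)$ and
\[
\mathcal T_k\Phi=-k^{-1/2}\Phi''-ik^{1/2}(m_0-\bar u)\Phi-\begin{pmatrix}0&2\bar u''\\ i&0\end{pmatrix}\Phi-\begin{pmatrix}k^{-1/2}K\lambda-K(\bar u\beta)\\0\end{pmatrix}.
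\]
We work in $L^2(e^{y/2}dy)\times L^2(dy)$, with the corresponding $H^2$ domain and $\lambda(0)=\beta'(0)=0$. The operator $K$ is bounded on the first factor. The map $\beta\mapsto K(\bar u\beta)$ is Hilbert--Schmidt from the second factor to the first.

Let $\nu=e^{-i\pi/4}\sqrt{m_0/2}$. In the variable $Y=k^{1/4}(y-y_0)$, the limit operator is
\[
\mathcal T=-\p_Y^2+\nu^2Y^2-\mathsf B,\qquad\mathsf B=\begin{pmatrix}0&-2m_0\\ i&0\end{pmatrix}.
\]
The matrix $\mathsf B$ has eigenvalues $\pm2\nu$. The eigenvalues of $-\p_Y^2+\nu^2Y^2$ on $L^2(\mathbb R)$ are $(2n+1)\nu$, $n\ge0$ \cite{Dav}. So all eigenvalues of $\mathcal T$ are odd multiples of $\nu$. One of them is $-\nu$, with eigenfunction $e^{-\nu Y^2/2}\mathsf e$, where $\mathsf B\mathsf e=2\nu\mathsf e$. Let $\Delta$ be the closed disc $|\zeta-\nu|\le|\nu|/2$. On it $\re\zeta\ge c>0$.

We claim that
\begin{equation}\label{res}
\|\Phi\|\le C\|(\mathcal T_k+\zeta)\Phi\|\qquad\text{for }\zeta\in\p\Delta\text{ and large }k.
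\end{equation}
Otherwise, along a sequence, $\|\Phi_k\|=1$, $\zeta_k\to\zeta\in\p\Delta$ and $(\mathcal T_k+\zeta_k)\Phi_k\to0$. The real and imaginary parts of the inner product with $\Phi_k$ give
\[
k^{-1/2}\|\Phi_k'\|^2+k^{1/2}\|(m_0-\bar u)^{1/2}\Phi_k\|^2\le C.
\]
Since $m_0-\bar u\ge c\min(1,|y-y_0|^2)$, the functions $\Phi_k$ concentrate at $y_0$ on the scale $k^{-1/4}$. In particular they tend weakly to zero, so $K(\bar u\beta_k)\to0$ in norm. By Rellich's theorem, a subsequence of $k^{-1/8}\Phi_k(y_0+k^{-1/4}Y)$ converges to some $\Phi\ne0$ with $\Phi,\Phi',Y\Phi\in L^2(\mathbb R)$. It satisfies $(\mathcal T+\zeta)\Phi=0$, which is impossible. This proves \eqref{res}.

The terms of $\mathcal T_k$ containing $\bar u$ or $\bar u''$ are relatively compact. Without them, $\mathcal T_k+\zeta$ is invertible for $\zeta\in\Delta$ and large $k$, by the Lax--Milgram theorem. So $\mathcal T_k+\zeta$ is Fredholm of index zero. If it were injective for all $\zeta\in\Delta$, the maximum principle for the resolvent would extend \eqref{res} to $\zeta=\nu$. For large $k$ this is contradicted by a cutoff of $e^{-\nu Y^2/2}\mathsf e$. Hence there is an eigenfunction with $\zeta\in\Delta$, and then $\re p\ge c\sqrt k$.

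The function $\phi=\lambda+\bar u'A$ satisfies $\phi(0)=0$ and
\begin{equation}\label{eig}
(p+ik\bar u)\phi-ik\bar u'I\phi-\phi''-K\phi=0,
\end{equation}
and $\phi,\phi',\phi''$ are $O(e^{-y/4})$. Suppose that $\phi=0$. Then $A''=(p+ik\bar u)A$, so $(|A|^2)''\ge2\re p\,|A|^2$. Since $A(0)=0$ and $|A|^2=O(y)$, this forces $A=0$ and $\lambda=0$. Thus $\phi\ne0$. Testing \eqref{eig} with $e^{y/2}\bar\phi$ gives $\|e^{y/4}\phi\|_{L^2}\le Ck\|\phi\|_{L^2}$. The equation then gives
\begin{equation}\label{poly}
\|e^{y/4}\p_y^j\phi\|_{L^2}\le C_jk^{C_j}\|\phi\|_{L^2}\qquad(j\ge0).
\end{equation}

Let $f=\re(e^{pt+ikx}\phi)$. For $\ve\le\ve(k)$, the solution $u^\ve$ with datum $\bar u+\ve f(0)$ exists on an interval $[0,T]$ independent of $k$. Since $\cF(\bar u+\ve f)=\ve^2B(f,f)$, estimate \eqref{stab} gives $\|u^\ve-\bar u-\ve f\|_{L^2}\le C_k\ve^2$. Choose $\ve=\ve_k$ small enough. By \eqref{poly}, the quotient in the theorem is then at least $k^{-C_m}\exp(ct\sqrt k-\lr k^{1/s})$, which tends to infinity.
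\end{proof}

\section{Blowup of the solution}

The notation of Section 2 is not used here. Integrals without limits are over $(0,\infty)$. We begin with a maximum principle at the critical decay rate.

\begin{lemma}\label{mp}
Let $Z$ be continuous on $[t_0,t_1]\times[0,\infty)$, with $|Z|\le Ce^{-\sigma\sqrt y}$ for some $\sigma>0$. For $t>t_0$ and $y>0$, suppose that $Z$ is $C^1$, is piecewise $C^2$ in $y$, and satisfies
\[
Z_t\ge Z_{yy}+bZ_y+cZ+d\,IZ+KZ,
\]
where $|b|\le C\lr y$, $|c|\le C$ and $0\le d\le Ce^{-\sigma\sqrt y}$. If $Z\ge0$ for $t=t_0$ and for $y=0$, then $Z\ge0$.
\end{lemma}

\begin{proof}
Let $\phi=\exp\big(-(\frac\sigma2-\mu(t-t_0))\lr y^{1/2}\big)$ for $t-t_0\le\sigma/(4\mu)$. Then $\phi_t=\mu\lr y^{1/2}\phi$. The right side of the inequality, evaluated at $\phi$, is at most $C'\lr y^{1/2}\phi$ with $C'$ independent of $\mu$. For $\mu>C'$, the function $Z+\ve\phi$ satisfies the strict inequality. It is positive for $t=t_0$, for $y=0$ and for large $y$. At a first zero, the left side would be nonpositive and the right side nonnegative. So there is no zero. Let $\ve\to0$ and repeat on consecutive time intervals.
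\end{proof}

Let $u$ be a regular solution. By \eqref{stag}, Lemma \ref{mp} applies to $\pm u(t,0,y)$, so $u(t,0,y)=0$. Differentiating \eqref{GP} in $x$, we obtain as in \cite{WW}
\begin{equation}\label{qeq}
q_t=\cN[q]:=q_{yy}+(ay-Iq)q_y+q^2-2aq+Kq,\qquad q(t,0)=a(t).
\end{equation}
For $Z=q-\tilde q$ we have
\[
\cN[q]-\cN[\tilde q]=Z_{yy}+(ay-Iq)Z_y+(q+\tilde q-2a)Z-\tilde q_y\,IZ+KZ.
\]
Thus Lemma \ref{mp} lets us \emph{compare $q$ with any subsolution or supersolution $\tilde q$ that is nonincreasing in $y$}, provided $\tilde q$ and $\tilde q_y$ are $O(e^{-\sigma\sqrt y})$. In particular, $q\ge0$ if $a\ge0$ and $q_0\ge0$.

Let $\varrho$ be a smooth bounded weight with $\varrho(0)=0$, $\varrho'=O(y^{-2})$ and $\varrho''=O(y^{-3})$. Integration by parts in \eqref{qeq} gives
\begin{equation}\label{id}
\begin{split}
\frac d{dt}\int\varrho q={}&2\int\varrho q^2-\frac12\int\varrho''(Iq)^2+\int(\varrho''+I\varrho)q\\
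&-a\int(y\varrho'+3\varrho)q+a\varrho'(0).
\end{split}
\end{equation}
Our basic weight is $r=y(1+y^2)^{-3/2}$. It satisfies $\int r=1$, $|yr'|\le2r$ and $|r''|\le9r$. With $h=-2y^2(1+y^2)^{-5/2}$ one computes
\[
\tfrac12r''+\tfrac12y(1+y^2)^{-7/2}=h'-\frac{3h^2}{4r}.
\]
Also $\int h'(Iq)^2=-2\int hq\,Iq\le\int\frac{3h^2}{4r}(Iq)^2+\frac43\int rq^2$. Hence, for $q$ of any sign,
\begin{equation}\label{H}
\frac12\int r''(Iq)^2+\frac12\int y(1+y^2)^{-7/2}(Iq)^2\le\frac43\int rq^2 .
\end{equation}

\subsection{Data of arbitrary sign}

If $q$ changes sign, the term $\int(Ir)q$ in \eqref{id} is not controlled by $\int rq^2$. The next lemma replaces the positivity of $q$. Its constants do not depend on the positive part of $q_0$.

\begin{lemma}\label{theta}
If $|a|\le N$ and $q_0\ge-Ne^{-\sigma\sqrt y}$, then $K^2q\ge-N_1$ for $t\le T_1$, as long as the solution is regular. Here $N_1,T_1>0$ depend only on $N$ and $\sigma$.
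\end{lemma}

\begin{proof}
Let $\Psi=Kq$, $\Theta=K^2q$, $m(t)=\Psi(t,0)$ and $b=ay-Iq$. Then
\begin{equation}\label{Teq}
\Theta_t=\Theta_{yy}+b\Theta_y-4a\Theta+K\Theta+\tfrac12\Psi^2+2K^2(q^2).
\end{equation}
Indeed, two derivatives in $y$ give \eqref{qeq}, and both sides, integrated in time, vanish at infinity. The right side is continuous up to $y=0$, so \eqref{Teq} holds there too.

Define $\gamma$ by $\gamma'=m-a\gamma$, $\gamma(0)=0$, and let $\eta=y-\gamma(t)$. Then $b+\gamma'=a\eta+\Psi$. Choose smooth functions $\chi\ge0$ and $\omega\ge1/2$ on $\mathbb R$ with
\[
(\chi,\omega)=(-\eta,\tfrac12)\ \text{ for }\eta\le-1,\qquad(\chi,\omega)=(0,\sqrt{1+\eta})\ \text{ for }\eta\ge0.
\]
For $t\le T_1:=\sigma/(4\mu)\le1$, put
\[
\phi=e^{-(\sigma/2-\mu t)\omega(\eta)},\qquad\vartheta(t,\eta)=\chi-N_1\phi,\qquad Z=\Theta-\vartheta(t,y-\gamma(t)).
\]
We fix $N_1=N_1(N,\sigma)$ so that $Z>0$ at $t=0$. Below, $C$ depends only on $N$ and $\sigma$. Since $\frac12\Psi^2+\Psi\vartheta_\eta\ge-\frac12\vartheta_\eta^2$, equation \eqref{Teq} gives
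\begin{gather*}
Z_t-Z_{yy}-bZ_y+4aZ-KZ\ge\mu N_1\omega\phi+E,\\
E=\vartheta_{\eta\eta}+a\eta\vartheta_\eta-\tfrac12\vartheta_\eta^2-4a\vartheta+K\vartheta .
\end{gather*}
For $\eta\ge-1$ we have $E\ge-C\omega\phi$. For $\eta\le-1$, both $E$ and $K\vartheta$ are at least $\frac12\eta^2-C|\eta|$, so they are bounded below. Hence $K\vartheta\ge-C$ everywhere and, for large $\mu$,
\begin{equation}\label{Zin}
Z_t-Z_{yy}-bZ_y+4aZ-KZ\ge\tfrac12\mu N_1\omega\phi .
\end{equation}

Suppose that $Z(t,0)$ has a first zero $t_*\le T_1$. By Lemma \ref{mp}, $Z\ge0$ for $t\le t_*$. At $(t_*,0)$ we have $Z_t\le0$, $b=0$ and $Z_{yy}=a-\vartheta_{\eta\eta}\ge-C$. So the left side of \eqref{Zin} is at most $C$ there. For large $\mu$, this forces $\eta=-\gamma(t_*)>1$, and therefore $\Theta(t_*,0)=\vartheta<0$.

On the other hand, \eqref{Teq} and $K\Theta\ge K\vartheta\ge-C$ give
\[
\tfrac d{dt}\Theta(t,0)\ge-4a\Theta(t,0)+\tfrac12m^2-C\qquad(t\le t_*).
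\]
Since $\Theta(0,0)\ge-N_1$ and $\Theta(t_*,0)<0$, we get $\int_0^{t_*}m^2\le C$. Thus $|\gamma(t_*)|\le C\sqrt{T_1}\le1$ for large $\mu$, a contradiction. So $Z(t,0)>0$ for $t\le T_1$, and Lemma \ref{mp} gives $\Theta\ge\vartheta\ge-N_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}{\rm(i)}]
Let $t\le\min(T,T_1)$. Apply \eqref{id} to $G_1=\int r_1q$, where $r_1=y/(1+y)$. We have
\begin{gather*}
-\frac12\int r_1''(Iq)^2+\int r_1''q=\int\frac{(Iq)^2}{(1+y)^3}-6\int\frac{Iq}{(1+y)^4}\ge-C,\\
\Big|a\int yr_1'q\Big|\le\int r_1q^2+C,\qquad\int(Ir_1)q=\int r_1'\,K^2q\ge-N_1 .
\end{gather*}
So $G_1'\ge-3aG_1-C$. Since $G_1(0)\ge-C$, it follows that $G_1\ge-C$.

Now apply \eqref{id} to $G=\int rq$. The difference $Ir-r_1=(1+y)^{-1}-(1+y^2)^{-1/2}$ is $O(r)$. By \eqref{H},
\[
G'\ge\frac23\int rq^2-C\int r|q|+G_1-N\ge\frac13G^2-C,
\]
with $C=C(N,\sigma)$. If $M$ is large, the solution $\beta$ of $\beta'=\frac13\beta^2-C$, $\beta(0)=M$, blows up before $\min(T,T_1)$. Finally, $\sup_yq\ge G\ge\beta$.
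\end{proof}

\subsection{The critical strain rate}

From now on $a\ge0$ and $q_0\ge0$, so that $q\ge0$.

\begin{lemma}
There are an integrable weight $\varrho$, positive for $y>0$, and absolute constants $c_1,c_2,c_3>0$, such that $G=\int\varrho q$ satisfies
\begin{equation}\label{ric}
G'\ge c_1G^2+(c_2-c_3a)G+\frac12\int(I\varrho)q+a .
\end{equation}
\end{lemma}

\begin{proof}
Let $r_L=Lr(y/L)$ and $\varrho=r_L+2L^{-2}\chi$, with $L$ large. Here $\chi\ge0$ is smooth, equals $y^3$ on $[0,1]$, and vanishes for $y\ge2$. Since $Iq$ is nonnegative and nondecreasing, the rescaled form of \eqref{H} gives
\[
\frac12\int\varrho''(Iq)^2\le\frac43\int r_Lq^2-\Big(\frac1{10}(1+4L^{-2})^{-5/2}-CL^{-2}\Big)Iq(2)^2\le\frac43\int\varrho q^2 .
\]
On $[0,1]$ we have $\varrho''\ge(12-9)L^{-2}y\ge L^{-2}\varrho$. On $[1,\infty)$ we have $\varrho''\ge-CL^{-2}r_L$, $\varrho\le2r_L$ and $I\varrho\ge\frac12yr_L$. Hence $\varrho''+\frac12I\varrho\ge L^{-2}\varrho$ everywhere. Also $y\varrho'\le C\varrho$ and $\varrho'(0)=1$. Now \eqref{ric} follows from \eqref{id} and the Cauchy--Schwarz inequality.
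\end{proof}

We say that $\bar a>0$ has a \emph{detached profile} $W$ with speed $c\ge0$ if the following hold. The function $W\in C^2[0,\infty)$ is positive and nonincreasing, with $W(0)=1$ and $W'(0)=0$. It satisfies $W+|W'|\le Ce^{-\bar ay^2/2+Cy}$ and
\begin{equation}\label{det}
W''+(c+\bar aF)W'+\bar a(W^2-2W)+KW\ge0,\qquad F=I(1-W).
\end{equation}

\begin{lemma}\label{slide}
If $\bar a$ has a detached profile and $a(t)\to a_\infty\in(0,\bar a)$, then blowup occurs by a time independent of $u_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: travelling subsolutions.} Extend $W$ by $1$ and $F$ by $0$ to the negative axis. Then \eqref{det} still holds, because $KW(0)\ge\bar a-W''(0+)\ge\bar a$. Let
\[
\underline q=\kappa W(\eta),\qquad\eta=y-h(t),\qquad0<\kappa\le a(t)\le\bar a,\qquad h(t)\le h_1.
\]
With $m=\int W$ we have $y\le F(\eta)+m+h_1$. Therefore
\[
ay-I\underline q=(a-\kappa)y+\kappa F(\eta)-\kappa F(-h)\le aF(\eta)+(a-\kappa)(m+h_1).
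\]
Using \eqref{det} and $W^2\le W$, we obtain
\begin{equation}\label{sub}
\begin{split}
\kappa^{-1}(\cN[\underline q]-\underline q_t)\ge{}&(\bar a-a)(F|W'|+W)-(a-\kappa)W\\
&+\big(c-h'-(a-\kappa)(m+h_1)\big)|W'| .
\end{split}
\end{equation}
Moreover $|W'|\le C(F|W'|+W)$, since $W>0$ and $F\to\infty$.

Fix $h_1$ so large that
\begin{equation}\label{h1}
\frac{a_\infty}4\int_0^{h_1}I\varrho\ge1+\frac{(c_3\bar a)^2}{2c_1}.
\end{equation}
Then take $\ve>0$ small, put $\kappa=a_\infty-\ve\ge a_\infty/2$ and $a_1=a_\infty+\ve<\bar a$, and choose $t_0$ with $\kappa\le a(t)\le a_1$ for $t\ge t_0$. If $\ve$ is small enough, \eqref{sub} shows that $\underline q$ is a subsolution for $t\ge t_0$ whenever $h\le h_1$ and $h'\le\ve$. Also $\underline q(t,0)\le a(t)$.

\emph{Step 2: a Gaussian lower bound.} For $t>t_0$ let
\[
b(t)=\frac{a_1}{1-e^{-2a_1(t-t_0)}},\qquad g=\delta\sqrt b\,e^{-3a_1(t-t_0)}e^{-b(y+1)^2/2}.
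\]
Then $g_t=g_{yy}+a_1(y+1)g_y-2a_1g\le\cN[g]$, and $g\to0$ uniformly as $t\downarrow t_0$. For small $\delta$ we have $g(t,0)\le\kappa$. Hence $q\ge g$. Fix $t_1$ with $b(t_1)<\bar a$. By the decay of $W$, there is $h_0<0$ with
\[
\kappa W(y-h_0)\le g(t_1,y)\le q(t_1,y)\qquad(y\ge0).
\]

\emph{Step 3: conclusion.} Let $h$ increase with speed $\ve$ from $h(t_1)=h_0$ until it reaches $h_1$ at a time $t_2$, and keep it constant afterwards. By comparison, $q\ge a_\infty/2$ on $[0,h_1]$ for $t\ge t_2$. By \eqref{ric} and \eqref{h1}, $G'\ge\frac12c_1G^2+1$ for $t\ge t_2$. Since $0\le G\le\|\varrho\|_{L^1}\sup_yq$, blowup follows. None of the choices depends on $u_0$.
\end{proof}

The next lemma is proved in the Appendix.

\begin{lemma}\label{prof}
There are relatively closed sets $\mathcal A,\mathcal B\subset(0,\infty)$, with $\mathcal A\cup\mathcal B=(0,\infty)$ and $[\frac32,\infty)\subset\mathcal A$, such that the problem
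\begin{equation}\label{ode}
\begin{cases}
Q''+(c+ay-IQ)Q'+Q^2-2aQ+KQ=0,\qquad Q(0)=a,\\
Q>0,\quad Q'\le0,\quad Q\text{ and }|Q'|\text{ are }e^{-ay^2/2+O(y)}\text{ as }y\to\infty,
\end{cases}
\end{equation}
has a solution with $c=0$ if $a\in\mathcal A$, and a solution with $c\ge0$ and $Q'(0)=0$ if $a\in\mathcal B$. Moreover, $\frac12$ has a detached profile.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{blow}{\rm(ii), (iii)}]
Let $a_*=\inf\mathcal A\le\frac32$. If $a\in\mathcal A$, then $U=ax$, $u=x(a-Q)$ is a steady regular solution of \eqref{GP} with $q=Q>0$. By Lemma \ref{slide}, no $\bar a>a_*$ has a detached profile. In particular $a_*\ge\frac12$. Every $a\in\mathcal B$ has the detached profile $Q/a$, so $\mathcal B\subset(0,a_*]$. The two sets are closed and cover $(0,\infty)$, and therefore
\[
\mathcal A=[a_*,\infty),\qquad\mathcal B=(0,a_*].
\]
Lemma \ref{slide} with $\bar a=a_*$ now proves (ii) for $0<a_\infty<a_*$.

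Let $a_\infty=0$. By \eqref{ric}, $G'\ge-c_3aG+a$. Since $q_0$ and $a$ are not both zero, this gives a positive lower bound for $G(t_0)$, for any sufficiently large $t_0$. Choose $t_0$ so that also $c_3a\le c_2$ for $t\ge t_0$. Then $G'\ge c_1G^2$ for $t\ge t_0$, which completes (ii).

For $a\ge a_*$, comparison with the steady solution $Q_a$ gives $0\le q\le Q_a\le a$ whenever $0\le q_0\le Q_a$. Finally, let $(Q,c)$ be the solution of \eqref{ode} given by $a_*\in\mathcal B$, and let $W=Q/a_*$. By \eqref{sub} with $\kappa=a=\bar a=a_*$, the function $a_*W(y-h_0-ct)$ is a subsolution. By the asymptotics in \eqref{ode}, it lies below $Q_{a_*}$ at $t=0$ if $-h_0$ is large. Hence it does so for all $t$. Since $Q_{a_*}$ tends to zero, this forces $c=0$. So $Q$ is itself steady, and $Q'(0)=0$.
\end{proof}

\section*{Appendix: The construction of the profiles}
\renewcommand{\theequation}{A.\arabic{equation}}
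\setcounter{equation}{0}

We prove Lemma \ref{prof} by shooting, a method applied in \cite{Chen} to the related equation of Ierley and Ruehr \cite{IR}. With $\tau=-Q'$, $\Psi=KQ$ and $f=c+ay-IQ$, the equation in \eqref{ode} becomes
\begin{equation}\label{A1}
Q'=-\tau,\qquad\Psi'=-Q,\qquad f'=a-Q,\qquad\tau'=-f\tau-(2a-Q)Q+\Psi .
\end{equation}

\emph{Step 1: shooting.} Fix $\ve\in(0,1]$. For $s>0$, solve \eqref{A1} towards the left from $(Q,\Psi,f,\tau)(0)=(0,0,s,\ve)$, as long as $Q<a$, $\tau>0$ and $f>0$. In this region
\[
\tau(y)\le\ve+sa+a^2|y|-\int_y^0\Psi,
\]
and $\Psi$ eventually grows at least linearly in $|y|$. So the solution leaves the region at a finite point.

For $k\ge1$, we have $\tau\ge kQ+\ve$ on the interval where $f\ge k+1$. Indeed, as long as $\tau\ge kQ$ to the right of a point, we have $\Psi\le Q\le\tau$ there, and so $(\tau-kQ)'\le-\tau+\Psi\le0$. Since $f$ is increasing, it follows that
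\begin{equation}\label{A2}
\tau\ge(f-1)Q\qquad\text{wherever }f>2 .
\end{equation}

Let $S_1$ be the set of $s$ for which $Q=a$, $\tau>0$ and $f>0$ at the exit point. It is open. It contains every $s>2+a^2/\ve$, because $\tau\ge\ve$ while $f\ge2$. Let $S_2$ be the set of $s$ for which $Q<a$ at the exit point. It contains all small $s$. It is also open, because such an exit is transversal. Indeed, if $f=0$, then $f'>0$. If $\tau=\tau'=0$, then $\tau''=-Q<0$, which contradicts $\tau>0$ on the right.

By connectedness, some $s$ belongs to neither set. After a translation we have a solution on an interval $[0,L]$ with
\begin{equation}\label{A3}
Q(0)=a,\qquad Q,\tau,f\ge0,\qquad f(0)\tau(0)=0.
\end{equation}
Extend $Q,\Psi,\tau$ by zero to $y>L$, keeping $f'=a-Q$. Integrating the last equation in \eqref{A1} gives
\begin{equation}\label{A4}
\tau=\ve\mathbf 1_{[0,L]}+fQ+K\big((3a-2Q)Q-\Psi\big).
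\end{equation}

If $a\ge\frac32$, then $\tau>Q$ on $[0,L]$, and hence $f(0)=0$. Indeed, as long as $\tau\ge Q$ to the right of $y$, we have $\Psi\le Q$ there, and
\[
\tfrac12\tau^2=\tfrac12\ve^2+\int_y^L\tau\big(f\tau+(2a-Q)Q-\Psi\big)\ge\tfrac12\ve^2+\big(\tfrac23a-\tfrac12\big)Q^2>\tfrac12Q^2 .
\]

\emph{Step 2: compactness.} By \eqref{A2} and \eqref{A3}, $f(0)\le2$. Let $Y=\sup\{y\le L:f(y)\le2\}$. If $Y\ge1$, test the last equation in \eqref{A1} with a fixed nonnegative function in $C_c^\infty(0,1)$ of integral one. Since $\int\tau\le a$, this gives $\Psi(1)\le C(a+a^2)$. Moreover,
\[
a(Y-1)=\int_1^Y(f'+Q)\le2+\Psi(1).
\]
So $Y$ is bounded, and \eqref{A2} gives $Q\le Ce^{-y}$. By \eqref{A4}, $\tau$ is bounded. These bounds are uniform in $\ve$ and locally uniform in $a>0$.

Along a sequence $\ve\to0$, the numbers $f(0)$ converge and $Q$ converges uniformly. By \eqref{A4}, so does $\tau$. The limit is an exponentially decaying solution of \eqref{A1} on $[0,\infty)$ that satisfies \eqref{A2}--\eqref{A4} with $\ve=0$. Let $\mathcal A$ be the set of $a$ for which such a solution exists with $f(0)=0$. Let $\mathcal B$ be the set for which one exists with $\tau(0)=0$. These sets cover $(0,\infty)$, and $[\frac32,\infty)\subset\mathcal A$. The preceding bounds also hold with $L=\infty$, so both sets are closed.

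Every such solution has $Q>0$. Otherwise $Q=\Psi=\tau=0$ at some point, and uniqueness for \eqref{A1} would give $Q\equiv0$. For large $y$, \eqref{A2} and \eqref{A4} give
\[
(f-1)Q\le-Q'\le(f+3a)Q.
\]
Since $f=ay+O(1)$, the asymptotics in \eqref{ode} follow.

\emph{Step 3: a detached profile for $\bar a=\frac12$.} Take $c=0$ and $W=e^{-s^2}$, where $s=y/2$. By \cite[7.1.13]{AS},
\[
KW=2\int_s^\infty e^{-\xi^2}d\xi\ge(\sqrt{s^2+2}-s)W.
\]
So the left side of \eqref{det} is at least
\[
\tfrac12W\big(g(s)+2\sqrt{s^2+2}-2s-3\big),\qquad g(s)=e^{-s^2}+2s\int_0^se^{-\xi^2}d\xi .
\]
The function $g$ is convex, and its tangent at $s=\frac12$ gives $g(s)\ge\frac34+\frac{11}{12}s$. Also
\[
2\sqrt{s^2+2}-\tfrac{13}{12}s\ge\sqrt{2\big(4-(13/12)^2\big)}>\tfrac94.
\]
Thus \eqref{det} holds, and Lemma \ref{prof} is proved. \qed

\end{document}
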